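\documentclass[12pt,a4paper]{article}

\usepackage[vmargin=1.1in,hmargin=1in,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\HR}{HR}
\DeclareMathOperator{\CQ}{CQ}
\DeclareMathOperator{\HQ}{HQ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
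\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf The torsion in the homology of finite racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}

\begin{abstract}
\noindent
The Betti numbers of a finite rack depend only on its number of orbits, so everything else that its homology groups record is torsion. We determine, for every finite connected rack, exactly which primes occur in this torsion. The answer is a finite condition on the inner group: the failure of control of fusion. It follows that permutation racks are the only finite connected racks with torsion-free homology, and that the quandle homology of a finite connected quandle has $p$--torsion in infinitely many degrees for every prime~$p$ dividing its order. For arbitrary finite racks, we characterize the surjections that induce isomorphisms in mod~$p$ homology, and we show that every integral homology isomorphism is injective. These are rack counterparts of the theorems of Swan and Mislin on finite groups.

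\vspace{\baselineskip}
\noindent
20N02 (20D20, 20J06, 55T10, 57K12).

\vspace{\baselineskip}
\noindent
Racks, quandles, rack homology, torsion, control of fusion.
\end{abstract}

Rack homology~\cite{FRS} and its variant for quandles~\cite{CJKLS} supply the cocycles from which invariants of knots and of knotted surfaces are built. For a finite rack, Etingof and Gra\~na~\cite{EG} computed the rational homology, and they showed that every prime occurring in the torsion divides the order of the inner group. Their theorem leaves open which of these primes do occur. The known examples point in opposite directions. Dihedral and Alexander quandles of prime order have torsion in abundance~\cite{Clauwens,Nosaka13}, whereas Lebed and Szymik~\cite{LS} proved that permutation racks have none at all. For finite groups, the corresponding question was settled by Swan~\cite{Swan}: each prime divisor of the order occurs, and it does so in infinitely many degrees. In this paper, we settle it for all finite connected racks.

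A {\it rack} is a set~$X$ with a binary operation~$\rhd$ for which all maps~$e_x\colon y\mapsto x\rhd y$ are automorphisms. These maps generate the {\it inner group}~$G$, and~$X$ is {\it connected} if~$G$ acts transitively. The rack is a {\it quandle} if~$x\rhd x=x$ for all~$x$, and it is a {\it permutation rack} if~$e_x$ does not depend on~$x$. In any rack, the element~$e_x$ commutes with the stabilizer~$G_x$, so that~$G_x\langle e_x\rangle$ is a subgroup of~$G$. For a quandle, this subgroup is just~$G_x$. Finally, a subgroup~$H$ of a finite group~$G$ {\it controls $p$--fusion} if its index is prime to~$p$, and if~$g\in H\,C_G(P)$ whenever a $p$--subgroup~$P$ and its conjugate~$gPg^{-1}$ both lie in~$H$. Here is the main result.

\begin{letterthm}\label{T:A}
Let~$X$ be a finite connected rack with inner group~$G$, let~$x\in X$, and put~$H=G_x\langle e_x\rangle$. For every prime~$p$, the following are equivalent.
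\begin{enumerate}[\upshape(a),nosep]
\item The integral rack homology~$\HR_\bullet(X)$ has no $p$--torsion.
\item It has $p$--torsion in at most finitely many degrees.
\item The subgroup~$H$ controls $p$--fusion in~$G$.
\item Some morphism from~$X$ onto a permutation rack induces an isomorphism in mod~$p$ homology.
\end{enumerate}
\end{letterthm}

This is proven as Theorem~\ref{thm:main}. Condition~(a) concerns infinitely many homology groups, but~(c) can be checked inside one finite group. For instance, the quandle of transpositions on~$n\geqslant4$ letters has $p$--torsion exactly when~$p$ divides~$n(n-1)$, see Example~\ref{ex:transpositions}. Considering all primes together, we obtain in Corollary~\ref{cor:primes} the converse of the theorem of Lebed and Szymik for finite connected racks.

\begin{letterthm}\label{T:B}
A finite connected rack has torsion-free homology if and only if it is a permutation rack. More precisely, every prime divisor of the index~$[G:H]$ occurs in the torsion, and every prime that occurs divides the order of the commutator subgroup~$[G,G]$. If~$G$ is solvable, then all prime divisors of that order occur.
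\end{letterthm}

For quandles, we can also say where the torsion begins, and we can treat the quandle homology~$\HQ_\bullet(X)$. The following is Theorem~\ref{thm:quandles}.

\begin{letterthm}\label{T:C}
Let~$X$ be a finite connected quandle, and assume that~$G_x$ does not control $p$--fusion in~$G$, as is the case if~$p$ divides~$|X|$. Let~$n$ be the least degree in which the relative group homology~$\rmH_n(G,G_x;\Zl)$ is non-zero.
\begin{enumerate}[\upshape(a),nosep]
\item The group~$\HR_j(X)$ has $p$--torsion if and only if~$j\geqslant n$, and its number of cyclic summands of $p$--power order grows exponentially with~$j$.
\item The group~$\HQ_j(X;\Zl)$ is zero for~$2\leqslant j<n$, isomorphic to~$\rmH_n(G,G_x;\Zl)$ for~$j=n$, and a non-zero finite $p$--group for infinitely many~$j$.
\end{enumerate}
\end{letterthm}

Control of fusion enters through Mislin's characterization~\cite{Mislin} of the mod~$p$ homology isomorphisms between finite groups. On the way to Theorem~\ref{T:A}, we prove a counterpart for racks, which needs no connectedness assumption. See Theorem~\ref{thm:surjections} and Corollary~\ref{cor:injective}.

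\begin{letterthm}\label{T:D}
Let~$f\colon X\to Y$ be a morphism of finite racks, and let~$G$ be the inner group of~$X$.
\begin{enumerate}[\upshape(a),nosep]
\item If~$f$ is surjective, then it induces an isomorphism in mod~$p$ homology if and only if it is bijective on orbits and~$G_x$ controls $p$--fusion in~$G_{f(x)}$ for all~$x\in X$.
\item If~$f$ induces an isomorphism in integral homology, then~$f$ is injective.
\end{enumerate}
\end{letterthm}

In particular, a surjection or an endomorphism of finite racks is invertible as soon as it is invertible in integral homology. Applied to the projection onto the set of orbits, Theorem~\ref{T:D} gives the sharp form of the theorem of Etingof and Gra\~na, proven as Corollary~\ref{cor:EG}.

\begin{letterthm}\label{T:E}
Let~$X$ be any finite rack with set of orbits~$S$. The natural maps~$\HR_n(X)\to(\bbZ S)^{\otimes n}$ are all isomorphisms at the prime~$p$ if and only if every stabilizer~$G_x$ controls $p$--fusion in~$G$. If~$p$ does not divide the order of~$G/[G,G]$, or if~$p$ divides the size of no orbit, then this is also equivalent to the absence of $p$--torsion in~$\HR_\bullet(X)$.
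\end{letterthm}

Most earlier general results on the torsion are upper bounds, see~\cite{EG,LN,PY} and the recent theorem of Saki and Faghihi~\cite{SF} that~$|G|$ annihilates it for connected quandles. Non-vanishing results for special families appear in~\cite{NP,Clauwens,Nosaka13}. The work closest to ours is Nosaka's~\cite{Nosaka26a,Nosaka26b}. He describes the rack space of a connected quandle as a homotopy fibre, and he analyses it at the primes that do not divide the order of the stabilizer~$G_x$. At those primes, control of fusion simply means that~$p$ does not divide~$|X|$, and his results already give the criterion for torsion and the first non-zero group, along with much finer information. Our theorems place no restriction on the prime, and they cover racks that are not quandles, for which a different argument is needed.

Two questions are not answered here. For disconnected racks, we do not decide the existence of $p$--torsion when~$p$ divides both the order of~$G/[G,G]$ and the size of an orbit. We also do not know whether the inclusion of a proper subrack of a finite rack can be an integral homology isomorphism.


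\section{Preliminaries on rack homology with coefficients}\label{sec:prelim}

This section compares rack homology with group homology, and it expresses quandle homology as the homology of a rack.

All racks are non-empty, and all chain complexes vanish in negative degrees. The {\it structure group}~$\As(X)$ has generators~$e_x$ for~$x\in X$ and relations~$e_xe_y=e_{x\rhd y}e_x$. By an {\it operator group} for~$X$ we mean a quotient~$\Gamma$ of~$\As(X)$ through which the action on~$X$ factors. The inner group is the smallest one. In each operator group we have~$ge_xg^{-1}=e_{gx}$, so that~$e_x$ commutes with the stabilizer~$\Gamma_x$.

Let~$M$ be a left $\Gamma$--module, or a complex of such. We set~$\CR_\bullet(X;M)=\rmT(\bbZ X)\otimes M$, where the tensor algebra has its generators in degree~$1$, and we let~$\Gamma$ act diagonally. The differential extends that of~$M$ by the rule
\begin{equation}\label{eq:diff}
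\rmd(xc)=c-e_xc-x\,\rmd(c)
\end{equation}
for~$x\in X$ and~$c\in\CR_\bullet(X;M)$. The homology is denoted by~$\HR_\bullet(X;M)$, and the trivial module~$\bbZ$ gives the usual rack homology~$\HR_\bullet(X)$. The construction is exact in~$M$, it preserves quasi-isomorphisms, and it does not change if we pass to a larger operator group. By~\eqref{eq:diff}, the diagonal action of~$\Gamma$ is trivial on homology. If~$M$ is a module, then~$\HR_\bullet(X;M)$ is the homology with local coefficients of the rack space~$\rmB X$, whose fundamental group is~$\As(X)$, see~\cite{FRS}.

Reading the last letter of a word as a coefficient gives the well-known degree shift~\cite{FRS,Clauwens}
\begin{equation}\label{eq:shift}
\HR_{n+1}(X)\cong\HR_n(X;\bbZ X)\qquad(n\geqslant0).
\end{equation}
It holds on the chain level, and hence over any ring. The augmentation~$\bbZ X\to\bbZ$ therefore induces a natural map
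\[
\pi\colon\HR_{n+1}(X)\longrightarrow\HR_n(X),
\]
which deletes the last letter.

\begin{lemma}\label{lem:comparison}
If~$\rmH_i(\Gamma;M)=0$ for~$i<n$, then~$\HR_i(X;M)=0$ for~$i<n$, and~$\HR_n(X;M)\cong\rmH_n(\Gamma;M)$. Consequently, a morphism~$M\to M'$ induces an isomorphism on~$\HR_\bullet(X;-)$ if and only if it does so on~$\rmH_\bullet(\Gamma;-)$.
\end{lemma}

\begin{proof}
As observed by Clauwens~\cite{Clauwens}, the complex~$A=\CR_\bullet(X;\bbZ\Gamma)$ is a differential graded algebra. It is the crossed product of~$\rmT(\bbZ X)$ with~$\Gamma$, and its differential is the derivation with~$\rmd(x)=1-e_x$ and~$\rmd(g)=0$ for~$g\in\Gamma$. The elements~$1-e_x$ are boundaries, and the~$e_x$ generate~$\Gamma$. Hence~$\rmH_0(A)=\bbZ$, and right multiplication by~$\Gamma$ is trivial on~$\rmH_\bullet(A)$.

We have~$\CR_\bullet(X;M)=A\otimes_\Gamma M$, and~$A$ consists of free right $\Gamma$--modules. Filtering~$A$ by its truncations gives a spectral sequence
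\[
\mathrm{E}^2_{i,j}=\rmH_i\big(\rmH_j(A)\Lotimes_\bbZ(\bbZ\Lotimes_\Gamma M)\big)\Longrightarrow\HR_{i+j}(X;M).
\]
It vanishes for~$i<n$, and~$\mathrm{E}^2_{n,0}=\rmH_n(\Gamma;M)$. This proves the first statement. It shows that~$\HR_\bullet(X;M)$ vanishes if and only if~$\rmH_\bullet(\Gamma;M)$ does, and we apply this to the mapping cone.
\end{proof}

\begin{example}\label{ex:EG}
Let~$X$ be finite, with inner group~$G$ and set of orbits~$S$. We give~$S$ the trivial rack structure~$s\rhd t=t$. The projection induces homomorphisms
\begin{equation}\label{eq:orbits}
\HR_n(X)\longrightarrow\HR_n(S)=(\bbZ S)^{\otimes n}.
\end{equation}
Once~$|G|$ is inverted, the map~$\bbZ X\to\bbZ S$ is an isomorphism on~$\rmH_\bullet(G;-)$. By the lemma and~\eqref{eq:shift}, the maps~$\HR_{n+1}(X)\to\HR_n(X)\otimes\bbZ S$ are then isomorphisms, and by induction so are the maps~\eqref{eq:orbits}. This is the theorem of Etingof and Gra\~na~\cite{EG}. If~$X$ is connected, then all groups~$\HR_n(X)$ have rank one, and~$\pi$ is a rational isomorphism.
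\end{example}

For a quandle~$X$, the words with two equal neighbouring letters span the {\it degenerate subcomplex} of~$\CR_\bullet(X)$. The quotient~$\CQ_\bullet(X)$ computes the quandle homology~$\HQ_\bullet(X)$. Let~$X\times\bbZ$ be the rack with~$(x,i)\rhd(y,j)=(x\rhd y,j+1)$. If~$X$ is trivial, this is a free permutation rack, and the next result reduces to the computation of its homology in~\cite{LS}.

\begin{proposition}\label{prop:free}
For every quandle~$X$, the projection~$\CR_\bullet(X\times\bbZ)\to\CQ_\bullet(X)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
A {\it block} of a word in~$X\times\bbZ$ is a maximal run of consecutive letters with the same first coordinate, which we call its label. In a quandle, we have~$x\rhd y=x$ if and only if~$y=x$. It follows that the terms of the differential that delete a letter from a block of length at least two preserve the number of blocks, and that the other terms lower it. We filter the source by the number of blocks and the target by the length of words. Both filtrations are finite in each degree, so it suffices to compare the filtration quotients.

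For~$m\geqslant1$, the $m$--th quotient of the source is the direct sum of the subcomplexes~$F^x_m$ spanned by the words whose first block has label~$x$. We have
\[
F^x_m=\CR_\bullet(\{x\}\times\bbZ;M)/M,
\]
where~$M=\bigoplus_{y\neq x}F^y_{m-1}$ if~$m\geqslant2$, and~$M=\bbZ$ if~$m=1$. The rack~$\{x\}\times\bbZ$ is free on one generator, so the inclusion of the edge~$(x,0)$ into its rack space is a homotopy equivalence~\cite[Thm.~5.13]{FRS}. Hence the inclusion of the suspension~$(x,0)M=M[1]$ into~$F^x_m$ is a quasi-isomorphism. So is its left inverse~$F^x_m\to M[1]$, which sends~$(x,i)c$ to~$c$ for~$c\in M$, and which kills the words with a longer first block. By induction on~$m$, the complex~$F^x_m$ maps quasi-isomorphically to the span of the non-degenerate words in~$X^m$ that start with~$x$.
\end{proof}


\section{Finite groups and their mod $p$ homology}\label{sec:groups}

From now on, we fix a prime~$p$. We write~$k=\bbF_p$, and~$\bbZ_p$ for the $p$--adic integers. In this section, we collect three facts about finite groups.

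\begin{theorem}[Mislin~\cite{Mislin}]\label{thm:Mislin}
A subgroup~$H$ of a finite group~$G$ controls $p$--fusion if and only if~$\rmH_\bullet(H;k)\to\rmH_\bullet(G;k)$ is an isomorphism.
\end{theorem}

We will pass between these two conditions without comment. Recall also that the map in the theorem is surjective whenever the index is prime to~$p$, by the transfer. Therefore, if~$H$ controls $p$--fusion in~$G$, then so does every subgroup between~$H$ and~$G$.

The second fact is a version of Benson's squeezed resolutions~\cite{Benson}. A {\it $\bbZ_pL$--lattice} is a $\bbZ_pL$--module that is finitely generated and free over~$\bbZ_p$.

\begin{lemma}\label{lem:plus}
Let~$L$ be a finite group and~$M$ a $\bbZ_pL$--lattice. There is a complex~$M^+$ of $\bbZ_pL$--lattices with~$M$ in degree zero such that
\begin{enumerate}[\upshape(a),nosep]
\item the terms of positive degree are projective and have zero coinvariants, and
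\item all composition factors of the $kL$--modules~$\rmH_n(M^+/p)$ are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$P$ be the sum of the projective covers over~$\bbZ_pL$ of the non-trivial simple $kL$--modules. It has no trivial simple quotient, so its coinvariants vanish. Suppose that~$M^+$ has been constructed up to degree~$n$, with $n$--cycles~$Z_n$. We choose a finite sum~$M^+_{n+1}$ of copies of~$P$ and a map~$M^+_{n+1}\to Z_n$ that is surjective on~$\Hom_L(P,-)$. The resulting complex~$\Hom_L(P,M^+)$ is acyclic. So is its reduction mod~$p$, and this gives~(b).
\end{proof}

The third fact goes back, for modules, to Benson, Carlson and Robinson~\cite{BCR}. We need it for complexes that are not bounded above, and we use the Koszul complex argument of Dwyer, Greenlees and Iyengar~\cite{DGI}. Here~$\rmH^\bullet(\Gamma;N)$ denotes the cohomology of~$\RHom_\Gamma(k,N)$, formed in the unbounded derived category of~$k\Gamma$.

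\begin{lemma}\label{lem:duality}
Let~$\Gamma$ be a finite group and~$N$ a complex of $k\Gamma$--modules. If~$\rmH_\bullet(\Gamma;N)=0$, then~$\rmH^\bullet(\Gamma;N)=0$.
\end{lemma}

\begin{proof}
Choose a homogeneous system of parameters~$\zeta_1,\dots,\zeta_r$ for~$\rmH^\bullet(\Gamma;k)$, of degrees~$d_j>0$. Put~$K_0=k$, and let~$K_j$ be the cone of~$\zeta_j\colon K_{j-1}\to K_{j-1}[d_j]$. The complex~$K_r$ is equivalent to a bounded complex of finitely generated projectives~\cite{BC}. Hence~$\RHom_\Gamma(K_r,N)\simeq K_r^*\Lotimes_\Gamma N$. This vanishes because the dual~$K_r^*$ is a finite iterated extension of shifts of~$k$.

Suppose that~$\RHom_\Gamma(K_j,N)$ vanishes. Then~$\RHom_\Gamma(-,N)$ sends each map in the sequence
\[
K_{j-1}\overset{\zeta_j}{\longrightarrow}K_{j-1}[d_j]\overset{\zeta_j}{\longrightarrow}K_{j-1}[2d_j]\longrightarrow\cdots
\]
to an equivalence. It therefore takes the same value on~$K_{j-1}$ as on the homotopy colimit. The latter is acyclic, since the connectivity of the terms tends to infinity. So~$\RHom_\Gamma(K_{j-1},N)$ vanishes as well, and descending induction ends at~$K_0=k$.
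\end{proof}


\section{The homology isomorphisms between finite racks}\label{sec:isos}

In this section, we prove Theorems~\ref{T:D} and~\ref{T:E}.

Let~$f\colon X\to Y$ be a morphism of finite racks with inner groups~$G$ and~$L$, respectively. The pairs~$(e_x,e_{f(x)})$ generate a subgroup~$\Gamma$ of~$G\times L$. It is a finite operator group for~$X$ that also acts on~$Y$, and~$f$ is equivariant. If~$f$ is surjective, then~$\Gamma\cong G$, and~$L$ is a quotient of~$G$.

We apply Lemma~\ref{lem:plus} to the permutation module~$\bbZ_pY_0$ of each orbit~$Y_0$ of~$Y$, and we write~$(kY)^+$ for the direct sum of the complexes~$(\bbZ_pY_0)^+/p$. It contains~$kY$ in degree zero.

\begin{proposition}\label{prop:criterion}
The morphism~$f$ induces an isomorphism in mod~$p$ rack homology if and only if the composition~$kX\to kY\to(kY)^+$ induces an isomorphism on~$\rmH_\bullet(\Gamma;-)$.
\end{proposition}

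\begin{proof}
For a complex~$M$ of $kL$--modules, let~$D(M)$ be the cone of~$\CR_\bullet(X;M)\to\CR_\bullet(Y;M)$. By Lemma~\ref{lem:plus}(b), every Postnikov section of~$(kY)^+$ is a finite iterated extension of complexes~$k[j]$ with~$j\geqslant0$. Since~$D$ is exact and does not lower connectivity, we get
\begin{equation}\label{eq:connectivity}
\rmH_iD(k)=0\text{ for all }i<n\quad\Longrightarrow\quad\rmH_iD((kY)^+)=0\text{ for all }i<n.
\end{equation}
Now consider the commutative square
\[
\xymatrix{
\CR_\bullet(X;kX)\ar[r]\ar[d]&\CR_\bullet(X;(kY)^+)\ar[d]\\
\CR_\bullet(Y;kY)\ar[r]&\CR_\bullet(Y;(kY)^+).
}
\]
The bottom map is a quasi-isomorphism by Lemmas~\ref{lem:plus}(a) and~\ref{lem:comparison}. By Lemma~\ref{lem:comparison} again, the condition in the statement says that the top map is one, too. By~\eqref{eq:shift}, the $i$--th homology of the cone of the left map is~$\rmH_{i+1}D(k)$.

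If~$D(k)$ is acyclic, then both vertical maps are quasi-isomorphisms, the right one by~\eqref{eq:connectivity}, and so is the top map. Conversely, if the top map is a quasi-isomorphism, then~$\rmH_{i+1}D(k)\cong\rmH_iD((kY)^+)$ for all~$i$. By~\eqref{eq:connectivity}, the vanishing of~$\rmH_iD(k)$ for~$i<n$ then implies its vanishing for~$i<n+1$, so that~$D(k)$ is acyclic.
\end{proof}

\begin{proposition}\label{prop:necessary}
If~$f$ induces an isomorphism in mod~$p$ rack homology, then it is bijective on orbits, and~$\Gamma_x$ controls $p$--fusion in~$\Gamma_{f(x)}$ for all~$x\in X$.
\end{proposition}

\begin{proof}
The first claim is read off from~$\HR_1$. Let~$X_0\subseteq X$ and~$Y_0\subseteq Y$ be the orbits of~$x$ and~$f(x)$. By Proposition~\ref{prop:criterion} and the bijectivity on orbits, the composition
\begin{equation}\label{eq:composition}
\bbZ_pX_0\longrightarrow\bbZ_pf(X_0)\longrightarrow(\bbZ_pY_0)^+
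\end{equation}
induces an isomorphism on~$\rmH_\bullet(\Gamma;-)$ after reduction mod~$p$. By Shapiro's lemma, the first map induces~$\rmH_\bullet(\Gamma_x;k)\to\rmH_\bullet(\Gamma_{f(x)};k)$, which is therefore injective. To see that it is surjective, we show that the index~$[\Gamma_{f(x)}:\Gamma_x]=|X_0|/|f(X_0)|$ is prime to~$p$.

Lemma~\ref{lem:duality}, applied to the cone, shows that~\eqref{eq:composition} also induces an isomorphism on~$\rmH^\bullet(\Gamma;-)$ after reduction mod~$p$. By induction, the same holds after reduction mod~$p^m$ for every~$m$. Thus the group~$\rmH^0(\Gamma;(\bbZ_pY_0)^+/p^m)$ is generated by the image of the sum of the elements of~$X_0$. The sum of the elements of~$f(X_0)$ is also $\Gamma$--invariant, so its class is a multiple of that generator. By Lemma~\ref{lem:plus}(a), the augmentation of~$\bbZ_pY_0$ extends by zero to a chain map~$(\bbZ_pY_0)^+\to\bbZ_p$. Applying it to the two classes, we find that~$|f(X_0)|$ is a multiple of~$|X_0|$ modulo~$p^m$. For large~$m$, this says that the index is prime to~$p$.
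\end{proof}

\begin{corollary}\label{cor:injective}
A morphism of finite racks that induces an isomorphism in integral homology is injective.
\end{corollary}

\begin{proof}
The proposition applies at every prime. Hence~$f$ is bijective on orbits, and~$\Gamma_x=\Gamma_{f(x)}$ for all~$x$.
\end{proof}

\begin{theorem}\label{thm:surjections}
A surjective morphism~$f\colon X\to Y$ of finite racks induces an isomorphism in mod~$p$ homology if and only if it is bijective on orbits and~$G_x$ controls $p$--fusion in~$G_{f(x)}$ for all~$x\in X$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:necessary}. Assume that they hold. Then~$kX\to kY$ is an isomorphism on~$\rmH_\bullet(G;-)$. By Proposition~\ref{prop:criterion}, it remains to show that~$\rmH_\bullet(G;P)=0$ for each term~$P$ of positive degree in~$(kY)^+$. We know that~$\rmH_\bullet(L;P)=0$.

Let~$N$ be the kernel of~$G\to L$. For each~$x$, it is a normal subgroup of~$G_{f(x)}$, so the index of~$N\cap G_x$ in~$N$ divides~$[G_{f(x)}:G_x]$, which is prime to~$p$. Therefore~$\rmH_\bullet(N\cap G_x;k)\to\rmH_\bullet(N;k)$ is surjective. Since~$e_x$ commutes with~$G_x$, it follows that~$e_x$ acts trivially on~$\rmH_\bullet(N;k)$. This holds for all~$x$, so the whole group~$G$ acts trivially. The Lyndon--Hochschild--Serre spectral sequence for~$\rmH_\bullet(G;P)$ thus has~$\mathrm{E}^2_{i,j}=\rmH_i(L;P)\otimes\rmH_j(N;k)=0$.
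\end{proof}

\begin{corollary}\label{cor:EG}
Let~$X$ be a finite rack. The maps~\eqref{eq:orbits} are all isomorphisms after tensoring with~$\Zl$ if and only if every~$G_x$ controls $p$--fusion in~$G$. If~$p$ does not divide the order of~$G/[G,G]$, or if~$p$ divides the size of no orbit, then this holds if and only if~$\HR_\bullet(X)$ has no $p$--torsion.
\end{corollary}

\begin{proof}
The first statement is the theorem for~$Y=S$, since the rack complexes are finitely generated and free in each degree. By Example~\ref{ex:EG}, the kernel of~\eqref{eq:orbits} is the torsion subgroup. For the second statement, it therefore suffices to show that~\eqref{eq:orbits} is surjective over~$\Zl$ under either assumption.

For an orbit~$s$, let~$\sigma_s\in\bbZ X$ be the sum of its elements. These sums are $G$--invariant, so all products~$\sigma_{s_1}\cdots\sigma_{s_n}$ are cycles by~\eqref{eq:diff}. This settles the case in which the orbit sizes are prime to~$p$.

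If~$p$ does not divide the order of~$G/[G,G]$, then the augmentation ideal~$I$ of~$\Zl G$ satisfies~$I=I^2=\sum_y(1-e_y)I$. For each~$x$ we can thus write~$1-e_x=\sum_y(1-e_y)a_y$ with~$a_y\in I$. Then~$x-\sum_yy\,a_y$ is a cycle in the differential graded algebra~$\CR_\bullet(X;\Zl G)$. The algebra homomorphism to~$\rmT(\Zl S)$ that sends~$G$ to~$1$ maps this cycle to the orbit of~$x$, and it factors through the complex~$\CR_\bullet(X;\Zl)$. Products of such cycles give preimages of all words in~$S$.
\end{proof}

\begin{example}
Let~$X$ be a finite perfect group with the conjugation operation, so that~$G$ is its quotient by the centre. Then~$\HR_\bullet(X)$ has $p$--torsion if and only if~$p$ divides~$|G|$. Indeed, if there is no $p$--torsion, then all conjugacy classes have size prime to~$p$. The centralizer of a Sylow $p$--subgroup then meets every class, so it is the whole group.
\end{example}


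\section{A fibration and two non-vanishing results}\label{sec:fibration}

Lemma~\ref{lem:comparison} only sees the first non-zero homology group. This section provides the tool that produces infinitely many.

Let~$X$ be a rack with an operator group~$\Gamma$. Put~$E=\coprod_x\rmB\Gamma_x$, where~$x$ runs through a set of orbit representatives. The homomorphisms~$\Gamma_x\times\bbZ\to\Gamma$, $(h,n)\mapsto he_x^n$, define a map~$E\times S^1\to\rmB\Gamma$, and we set
\[
T=\rmB\Gamma\cup_{E\times S^1}(E\times D^2).
\]
This space is simply connected, because the~$e_x$ and their conjugates generate~$\Gamma$. For connected quandles, the following result is due to Nosaka~\cite[Thm.~2.1]{Nosaka26a}. We need it for racks, and we give a different proof.

\begin{proposition}\label{prop:fibration}
There is a homotopy fibre sequence~$\rmB X\to\rmB\Gamma\to T$.
\end{proposition}

\begin{proof}
Let~$\widetilde B\to\rmB X$ be the covering with fibre~$X$. Its $n$--cubes are labelled by tuples~$(x_1,\dots,x_n;y)$. The last letter of a word acts on nothing, so the two last faces of each cube of~$\rmB X$ coincide. This gives a map~$\mu\colon\widetilde B\times S^1\to\rmB X$, see~\cite{FRS}, that restricts to the covering projection over the base point of~$S^1$, and that takes the product of the cube~$(x_1,\dots,x_n;y)$ with the $1$--cell to the cube~$(x_1,\dots,x_n,y)$. On the component of the vertex~$x$, it induces~$\As(X)_x\times\bbZ\to\As(X)$, $(h,n)\mapsto he_x^n$. Hence there is a homotopy commutative diagram
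\[
\xymatrix{
\rmB X\ar[d]&\widetilde B\times S^1\ar[l]_-{\mu}\ar[r]\ar[d]&\widetilde B\times D^2\ar[d]\\
\rmB\Gamma&E\times S^1\ar[l]\ar[r]&E\times D^2.
}
\]
The kernel of~$\As(X)\to\Gamma$ lies in every stabilizer. So the homotopy fibres of all three vertical maps are equivalent to the covering of~$\rmB X$ that belongs to this kernel. The horizontal maps induce equivalences between these fibres, since~$\mu$ restricts to the covering projection. Thus both squares are homotopy pullbacks. By Mather's first cube theorem~\cite{Mather}, the square formed by~$\rmB X$, $\rmB\Gamma$ and the pushouts of the two rows is a homotopy pullback as well.

It remains to see that the pushout~$T_0$ of the top row is contractible. It is simply connected for the same reason as~$T$. The boundary map from~$\rmH_{n+2}(T_0,\rmB X)\cong\rmH_n(\widetilde B)$ to~$\rmH_{n+1}(\rmB X)$ is, up to sign, the isomorphism~\eqref{eq:shift}. So~$T_0$ is acyclic.
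\end{proof}

As in Swan's work~\cite{Swan}, we now use a unitary group to replace classifying spaces by closed manifolds.

\begin{theorem}\label{thm:unbounded}
Let~$X$ be a finite rack with inner group~$G$.
\begin{enumerate}[\upshape(a),nosep]
\item For every $kG$--module~$M$, the homology~$\HR_\bullet(X;M)$ is either zero or non-zero in infinitely many degrees.
\item If~$X$ is a connected quandle and~$\HQ_n(X;k)\neq0$ for some~$n\geqslant2$, then this holds for infinitely many~$n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat both parts together. In case~(a), we put~$X'=X$ and~$\Gamma=G$. In case~(b), we put~$X'=X\times\bbZ$ and~$M=k$, and we let~$\Gamma\leqslant G\times\bbZ$ be generated by the pairs~$(e_x,1)$. In that case, the rack~$X'$ is connected, the group~$\Gamma$ maps onto~$\bbZ$ with finite kernel, and~$\HR_\bullet(X';k)\cong\HQ_\bullet(X;k)$ by Proposition~\ref{prop:free}. Let~$T$ be the space associated with~$X'$ and~$\Gamma$.

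Embed~$G$ in a unitary group~$U$ of dimension~$u$, and let~$\rho\colon\Gamma\to G\to U$ be the composition. It is injective on the stabilizers~$\Gamma_x$ for~$x\in X'$. Let~$B_U\to\rmB\Gamma$ be the principal $U$--bundle defined by~$\rho$. In case~(a), the space~$B_U$ is equivalent to the $u$--manifold~$U/G$. In case~(b), it is equivalent to the $(u+1)$--manifold~$(U\times\bbR)/\Gamma$. In both cases,
\begin{equation}\label{eq:dimension}
\rmH_j(B_U;M)=0\quad\text{for }j\geqslant u+2.
\end{equation}

The bundle extends over~$T$. To see this, write~$\rho(e_x)=\exp(\xi)$ with a skew-Hermitian matrix~$\xi$ that is a polynomial in~$\rho(e_x)$, and which therefore commutes with~$\rho(\Gamma_x)$. The homomorphisms~$(h,n)\mapsto\rho(h)\exp(n\tau\xi)$, for~$0\leqslant\tau\leqslant1$, deform the given representation of~$\Gamma_x\times\bbZ$ into one that factors through~$\Gamma_x$. So the bundle induced on~$E\times S^1$ is pulled back from~$E$, and it extends over~$E\times D^2$. Let~$T_U\to T$ be the resulting bundle. We have
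\[
\rmH_j(T_U,B_U)\cong\bigoplus_x\rmH_{j-2}(U/\Gamma_x),
\]
where the~$U/\Gamma_x$ are closed orientable $u$--manifolds. In particular, the total integral homology of~$T_U$ is finitely generated. Let~$s$ be the largest degree with~$\rmH_s(T_U;k)\neq0$. In case~(a), the exact sequence of the pair gives~$s=u+2$. In case~(b), the space~$\rmB\Gamma$ has the rational homology of a circle, and~$\rmH_\bullet(T,\rmB\Gamma;\bbQ)$ is one copy of~$\bbQ$ in degree~$2$. Since~$T$ is simply connected, it is rationally acyclic. Hence~$\rmH_u(T_U;\bbQ)\neq0$, and~$s\geqslant u$.

Pulling back the fibration of Proposition~\ref{prop:fibration} gives a fibration~$\rmB X'\to B_U\to T_U$. Its monodromy is trivial because~$T$ is simply connected. The Serre spectral sequence with local coefficients therefore reads
\[
\mathrm{E}^2_{i,j}=\rmH_i(T_U;k)\otimes\HR_j(X';M)\Longrightarrow\rmH_{i+j}(B_U;M).
\]
If the theorem failed, there would be a largest degree~$d$ with~$\HR_d(X';M)\neq0$, and~$d\geqslant2$ in case~(b). The non-zero corner term~$\mathrm{E}^2_{s,d}$ would survive. Since~$s+d\geqslant u+2$ in both cases, this contradicts~\eqref{eq:dimension}.
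\end{proof}


\section{The torsion for connected quandles}\label{sec:quandles}

We can now prove Theorem~\ref{T:C}. Quandles are easier than general racks because the map~$\pi$ has a section.

We use two results on the degenerate subcomplex of the rack complex of a quandle. It is a direct summand, by Litherland and Nelson~\cite{LN}. It has the same homology as
\begin{equation}\label{eq:PP}
\CR_\bullet(X)\otimes\CQ_{>0}(X)[1],
\end{equation}
by the K\"unneth formula of Przytycki and Putyra~\cite{PP}. We write~$\rmH_\bullet(G,G_x)$ for the homology of the pair~$(\rmB G,\rmB G_x)$.

\begin{theorem}\label{thm:quandles}
Let~$X$ be a finite connected quandle such that~$G_x$ does not control $p$--fusion in~$G$. There is a least degree~$n\geqslant2$ with~$\rmH_n(G,G_x;\Zl)\neq0$, and the following hold.
\begin{enumerate}[\upshape(a),nosep]
\item The number~$\tau_j$ of cyclic summands of $p$--power order in~$\HR_j(X)$ is positive if and only if~$j\geqslant n$, and it grows exponentially.
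\item The group~$\HQ_j(X;\Zl)$ is zero for~$2\leqslant j<n$, isomorphic to~$\rmH_n(G,G_x;\Zl)$ for~$j=n$, and a non-zero finite $p$--group for infinitely many~$j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The relative homology is non-zero by Theorem~\ref{thm:Mislin}. It vanishes in degrees at most~$1$, because the conjugates of~$e_x\in G_x$ generate~$G$.

Let~$W$ be the kernel of the augmentation~$\bbZ X\to\bbZ$, so that~$\rmH_j(G;W)\cong\rmH_{j+1}(G,G_x)$. The map~$\CR_\bullet(X;\bbZ X)\to\CR_\bullet(X)$ has the section~$x_1\cdots x_j\mapsto x_1\cdots x_j\otimes x_j$, with~$1\mapsto x$ in degree zero. It is a chain map because~$y\rhd y=y$, see~\cite{Clauwens}. As in~\cite{SF}, we obtain
\[
\HR_{j+1}(X)\cong\HR_j(X)\oplus\HR_j(X;W),
\]
and the second summand is finite by Example~\ref{ex:EG}. In particular, the sequence~$\tau_j$ is non-decreasing. By Lemma~\ref{lem:comparison}, applied to~$\Zl\otimes W$, we have~$\tau_j=0$ for~$j<n$, and the $p$--primary torsion of~$\HR_n(X)$ is isomorphic to~$\rmH_n(G,G_x;\Zl)$.

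For~$j\geqslant2$, the degenerate cycle~$x^j$ has infinite order, so~$\HQ_j(X)$ is a finite direct summand of~$\HR_j(X)$. Its $p$--part thus vanishes for~$j<n$. The homology of~\eqref{eq:PP} in degree~$n$ only involves rack and quandle homology in degrees less than~$n$, so it has no $p$--torsion. Hence all the $p$--torsion of~$\HR_n(X)$ lies in the summand~$\HQ_n(X)$. Together with Theorem~\ref{thm:unbounded}(b), this proves~(b).

Finally, let~$b_j=\dim\HR_j(X;k)\geqslant1$. Since~$\HQ_1(X;k)$ and~$\HQ_n(X;k)$ are non-zero, the formula~\eqref{eq:PP} gives~$b_j\geqslant b_{j-2}+b_{j-n-1}$ for~$j>n$. So~$b_j$ grows exponentially, and~$b_j=1+\tau_j+\tau_{j-1}\leqslant1+2\tau_j$.
\end{proof}


\section{The torsion for all connected racks}\label{sec:racks}

In this last section, we prove Theorems~\ref{T:A} and~\ref{T:B}. For a rack that is not a quandle, the map~$\pi$ need not be surjective, even in the absence of torsion. We will compare the rack with a permutation rack instead of a point.

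Let~$X$ be a finite connected rack with inner group~$G$, fix~$x\in X$, and put~$H=G_x\langle e_x\rangle$. Let~$N=O^p(G)$ be the smallest normal subgroup of $p$--power index in~$G$. It satisfies~$\rmH_1(N;k)=0$. The $p$--group~$G/N$ is generated by the conjugates of~$e_x$, so it is cyclic, and all~$e_y$ map to the same generator. Therefore the set~$C$ of $N$--orbits in~$X$ is a permutation rack with a single orbit, its size~$q$ is a power of~$p$, and~$X\to C$ is a morphism. The stabilizer of the image of~$x$ is the normal subgroup~$K=G_xN$.

\begin{lemma}\label{lem:fusion}
The subgroup~$H$ controls $p$--fusion in~$G$ if and only if~$G_x$ controls $p$--fusion in~$K$.
\end{lemma}

\begin{proof}
We have~$HN=G$, so that~$H/(H\cap K)\cong G/K$. If~$G_x$ controls $p$--fusion in~$K$, then so does the intermediate subgroup~$H\cap K$. Comparing the spectral sequences of the two extensions with quotient~$G/K$ gives~$\rmH_\bullet(H;k)\cong\rmH_\bullet(G;k)$.

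Conversely, assume that~$\rmH_\bullet(H;k)\to\rmH_\bullet(G;k)$ is an isomorphism. The same then holds with coefficients in~$k[G/K]$ and~$k[G/N]$, since these modules have only trivial composition factors. By Shapiro's lemma, the inclusions~$H\cap K\leqslant K$ and~$H\cap N\leqslant N$ are mod~$p$ homology isomorphisms. In particular, we have~$\rmH_1(H\cap N;k)=0$. The subgroup~$G_x$ is normal in~$H$ with cyclic quotient, and~$H\cap K=G_x(H\cap N)$. So~$(H\cap K)/G_x$ is a cyclic quotient of~$H\cap N$, and its order is prime to~$p$. It acts trivially on the homology of~$G_x$, because~$e_x$ commutes with~$G_x$. Hence~$\rmH_\bullet(G_x;k)\cong\rmH_\bullet(H\cap K;k)\cong\rmH_\bullet(K;k)$.
\end{proof}

\begin{proposition}\label{prop:key}
If~$\HR_n(X)$ has no $p$--torsion for all large~$n$, then~$G_x$ controls $p$--fusion in~$K$.
\end{proposition}

\begin{proof}
Let~$W$ now be the kernel of~$\bbZ X\to\bbZ C$. By Shapiro's lemma, we have to show that~$\rmH_\bullet(G;W/p)=0$. By Lemma~\ref{lem:comparison} and Theorem~\ref{thm:unbounded}(a), it is enough to show that~$\HR_n(X;W/p)=0$ for large~$n$.

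Let~$\Lambda$ be the localization of~$\bbZ[t]$ at the maximal ideal~$(p,t-1)$, and let every generator~$e_y$ of~$\As(X)$ act on it as multiplication by~$t$. For a $G$--module~$M$ that is finitely generated and free over~$\bbZ$, we put
\[
A_n(M)=\HR_n(X;\Lambda\otimes M).
\]
This is the homology of a complex of finitely generated free $\Lambda$--modules. Reducing that complex modulo~$t-1$ gives~$\CR_\bullet(X;\Zl\otimes M)$, and reducing it further modulo~$p$ gives~$\CR_\bullet(X;M/p)$. So it suffices to prove that~$A_n(W)=0$ for large~$n$, or that
\begin{equation}\label{eq:alpha}
A_n(\bbZ X)\longrightarrow A_n(\bbZ C)
\end{equation}
is bijective for large~$n$. We do so in four steps.

\smallskip
{\it Step 1: Supports.}
Let~$m$ be the order of~$e_x$ in~$G$. The diagonal action of~$e_x^m\in\As(X)$ on~$\CR_\bullet(X;\Lambda\otimes M)$ is multiplication by~$t^m$, and it is trivial on homology. Hence~$t^m-1$ annihilates~$A_n(M)$. Up to a unit of~$\Lambda$, this polynomial is the product of the cyclotomic polynomials~$\Phi_{p^j}$ for which~$p^j$ divides~$m$, including~$\Phi_1=t-1$. These are distinct primes of~$\Lambda$.

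The residue field at~$\Phi_{p^j}$ is~$\bbQ(\zeta)$, with~$\zeta$ of order~$p^j$. The action on~$\bbQ(\zeta)\otimes M$ factors through the finite operator group~$\Gamma\leqslant G\times\langle\zeta\rangle$ generated by the pairs~$(e_y,\zeta)$. If the coinvariants of this action vanish, then~$\HR_\bullet(X;\bbQ(\zeta)\otimes M)=0$ by Lemma~\ref{lem:comparison}. By Nakayama's lemma, all~$A_n(M)$ then localize to zero at~$\Phi_{p^j}$. This applies to~$M=\bbZ$ when~$j\geqslant1$. It applies to~$M=W$ for all~$j$, because~$\Gamma$ contains~$O^p(\Gamma)=N\times1$, and the $N$--coinvariants of~$\bbQ\otimes W$ vanish. So each~$A_n(W)$ is supported at the maximal ideal, and it is a finite $p$--group.

\smallskip
{\it Step 2: Injectivity.}
Let~$M$ be~$\bbZ$ or~$\bbZ X$. Since~$\Lambda$ is local, the complex~$\CR_\bullet(X;\Lambda\otimes M)$ is homotopy equivalent to a minimal free complex, whose rank in degree~$n$ is the dimension of~$\HR_n(X;M/p)$. By the hypothesis, Example~\ref{ex:EG} and~\eqref{eq:shift}, this rank is one for large~$n$. The differentials in that range are given by non-units~$a_n\in\Lambda$ with~$a_na_{n+1}=0$. They are alternately zero and non-zero, because~$\Lambda$ is a domain and~$t^m-1$ annihilates the homology. Thus~$A_n(M)$ is either zero or equal to~$\Lambda/(a_{n+1})$ with~$a_{n+1}$ dividing~$t^m-1$. In both cases it has no $p$--torsion. The kernel of~\eqref{eq:alpha} is a quotient of the finite $p$--group~$A_n(W)$, so it is zero for large~$n$.

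\smallskip
{\it Step 3: The module~$M=\bbZ$.}
By Step~1, the non-zero~$a_n$ are now equal to~$t-1$ up to units. Let
\[
\beta\colon\HR_{n+1}(X;\Zl)\longrightarrow\HR_n(X;\Zl)
\]
be the connecting homomorphism for the extension~$\Lambda/(t-1)^2$ of~$\Zl$ by~$\Zl$. For large~$n$, it is zero if~$a_{n+1}=0$, and it is bijective otherwise.

For the rack~$\{y\}$ with one element, formula~\eqref{eq:diff} with coefficients in~$\Lambda$ gives~$\rmd(y^{n+1})=(1-t)y^n$ for even~$n$. So~$\beta=-\pi$ for that rack when~$n$ is even. Both maps are natural for~$X\to\{y\}$, and~$\HR_n(X;\Zl)\to\HR_n(\{y\};\Zl)$ is injective for large~$n$, by the hypothesis and Example~\ref{ex:EG}. Therefore~$\beta=-\pi$ holds for~$X$, too, when~$n$ is large and even. Since~$\pi$ is a rational isomorphism, the map~$\beta$ is not zero. We conclude that, for large even~$n$, we have~$a_n=0$, the element~$a_{n+1}$ is a unit times~$t-1$, and
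\begin{equation}\label{eq:pi}
\pi\colon\HR_n(X;\Zl X)\longrightarrow\HR_n(X;\Zl)\cong\Zl
\end{equation}
is bijective.

\smallskip
{\it Step 4: Surjectivity.}
We can identify~$\Lambda\otimes\bbZ C$ with the ring~$\Lambda[z]/(z^q-1)$, on which each~$e_y$ acts as multiplication by~$tz$. This ring is local, because~$q$ is a power of~$p$. Hence~$\CR_\bullet(X;\Lambda\otimes\bbZ C)$ arises from~$\CR_\bullet(X;\Lambda)$ by base change along~$t\mapsto tz$. The element~$tz-1$ divides~$t^q-1$, so it is not a zero divisor. By Step~3, for large~$n$,
\[
A_n(\bbZ C)\cong
\begin{cases}
\Lambda/(t^q-1)&\text{ if $n$ is even,}\\
0&\text{ if $n$ is odd.}
\end{cases}
\]
By Step~2, we also have~$A_n(\bbZ X)=0$ for large odd~$n$. For large even~$n$, the reduction map~$A_n(\bbZ X)\to\HR_n(X;\Zl X)$ is therefore surjective. Its composition with~\eqref{eq:pi} is a surjection of $\Lambda$--modules onto~$\Zl$ that factors through~\eqref{eq:alpha}. So the image of~\eqref{eq:alpha} is not contained in~$(p,t-1)A_n(\bbZ C)$. Since~$A_n(\bbZ C)$ is cyclic over the local ring~$\Lambda$, the map~\eqref{eq:alpha} is surjective.
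\end{proof}

\begin{theorem}\label{thm:main}
For a finite connected rack~$X$ and a prime~$p$, the four conditions in Theorem~\ref{T:A} are equivalent. If they hold, then the projection~$X\to C$ induces an isomorphism in homology with coefficients in~$\Zl$.
\end{theorem}

\begin{proof}
Clearly~(a) implies~(b). By Proposition~\ref{prop:key} and Lemma~\ref{lem:fusion}, condition~(b) implies~(c). If~(c) holds, then~$X\to C$ is a mod~$p$ homology isomorphism by Lemma~\ref{lem:fusion} and Theorem~\ref{thm:surjections}, which gives~(d). Finally, a mod~$p$ homology isomorphism between finite racks is also an isomorphism with coefficients in~$\Zl$, and permutation racks have torsion-free homology~\cite{LS}. So~(d) implies~(a).
\end{proof}

\begin{corollary}\label{cor:primes}
Let~$X$ be a finite connected rack. Every prime divisor of~$[G:H]$ occurs in the torsion of~$\HR_\bullet(X)$. Every prime that occurs divides the order of~$[G,G]$, and the converse holds if~$G$ is solvable. The homology is torsion-free if and only if~$X$ is a permutation rack.
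\end{corollary}

\begin{proof}
The first claim holds because control of $p$--fusion requires an index prime to~$p$. If~$[G,G]$ has order prime to~$p$, then~$H$ and~$G$ both map onto~$G/[G,G]$ with kernels of order prime to~$p$. So the inclusion is a mod~$p$ homology isomorphism, and~$p$ does not occur.

Now let~$G$ be solvable, and assume that~$H$ controls $p$--fusion. Let~$\overline G$ be the quotient of~$G$ by its largest normal subgroup of order prime to~$p$. Passing to this quotient changes the mod~$p$ homology of neither group, so the image~$\overline H$ controls $p$--fusion in~$\overline G$. The largest normal $p$--subgroup~$P$ of~$\overline G$ lies in~$\overline H$, and it contains its own centralizer by the Hall--Higman lemma~\cite[Lem.~1.2.3]{HH}. Hence~$\overline G=\overline H\,C_{\overline G}(P)=\overline H$. Since~$e_x$ is central in~$H$ and its conjugates generate~$G$, the group~$\overline G$ is cyclic. So~$[G,G]$ has order prime to~$p$.

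If the homology is torsion-free, then~$G=H$ by the first claim. Then~$e_x$ is central in~$G$, and all its conjugates~$e_y$ are equal to it. The converse is the theorem of Lebed and Szymik~\cite{LS}.
\end{proof}

\begin{example}\label{ex:transpositions}
Let~$X$ be the quandle of transpositions in the symmetric group~$\Sigma_n$ for~$n\geqslant4$. Then~$G=\Sigma_n$ and~$H=\Sigma_{n-2}\times\Sigma_2$. The prime~$2$ occurs in the torsion, because~$\rmH_1(H;\bbF_2)$ and~$\rmH_1(G;\bbF_2)$ have different dimensions. The odd prime divisors of~$n(n-1)$ occur because they divide the index. Let~$p$ be any other prime, and suppose that a $p$--subgroup~$P$ and its conjugate~$gPg^{-1}$ lie in~$H$. Then~$P$ fixes~$n-1$ and~$n$ as well as their preimages under~$g$. We can therefore move~$g$ into~$\Sigma_{n-2}$ by composing it with a permutation of the fixed points of~$P$, and such a permutation centralizes~$P$. So~$H$ controls $p$--fusion, and the torsion primes of~$X$ are exactly the prime divisors of~$n(n-1)$.

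This shows that neither of the two general bounds in Corollary~\ref{cor:primes} describes the torsion primes on its own. For~$n=6$, there is $2$--torsion although the index~$15$ is odd. For~$n=5$, there is no $3$--torsion in any degree although the commutator subgroup has order~$60$.
\end{example}


\end{document}
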